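# Complete positivity bounds for scalar exchange in de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for the scalar-exchange seed of the inflationary bispectrum to come from a unitary, causal propagator on de Sitter spacetime. The seed, including its cosmological collider oscillations, is a convergent sum of contact diagrams. We prove an infinite tower of two-sided bounds on the coefficients of this sum. Each bound involves finitely many coefficients, needs no cut-off and allows light fields, and every lower bound is optimal. An explicit formula recovers the exact propagator from the same coefficients and extends the tower to a complete set. We also complete the self-energy bounds of Lee and Melville, and show that their basis admits no comparable bounds at finite order.

## I. Introduction

Which cosmological correlators can be produced by exchanging a physical field? On Minkowski spacetime, the analogous question is answered by expanding in contact interactions and recognising the coefficients as moments of a positive measure. On de Sitter, particle production obstructs both steps. The expansion in inverse mass is asymptotic and misses the cosmological collider signal [2, 3], and loops of heavy fields leave no gap in the principal series.

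Several recent works have made progress using the de Sitter Källén–Lehmann representation [4]. Unitarity fixes the sign of anomalous dimensions [5], and confines the bispectrum from principal-series exchange to islands that were mapped numerically in [6]. Lee and Melville [1] found a tower of analytic bounds on the self-energy. Each of their bounds depends on a cut-off and on infinitely many dissipative coefficients, and light intermediate states are excluded. Most recently, Carrillo González, de Rham, Jazayeri and Tolley [7] obtained two-sided bounds for scalar and vector propagators on the sphere, with one light particle and a principal-series continuum. They suggest that late-time correlators may be poorly suited to positivity bounds, partly because their expansions do not converge. Here we work directly with a late-time correlator and determine all of its positivity constraints.

Our object is the exchange seed $F(x)$, with $x=(k_1+k_2)/k_3\ge1$, from which the bispectrum follows by weight shifting and summing over channels [3, 6]. It has the convergent contact expansion

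$$
F(x)=\frac1{x+1}\sum_{n\ge0}(n!)^2a_n\,\eta^n,\qquad \eta=\frac{1-x}{1+x},\tag{1}
$$

where $a_n\simeq m^{-2n-2}$ for a heavy field of mass $m$. We construct combinations $\beta_N$ of $a_0,\dots,a_N$, beginning with

$$
\beta_0=a_0,\qquad \beta_1=a_0+\tfrac13a_1,\qquad \beta_2=a_0+a_1+\tfrac85a_2 .\tag{2}
$$

Our main result has two parts. First, the $\beta_N$ are positive and obey $\beta_M\le2\beta_N$ for all $M>N$, together with an optimal lower bound on every ratio [see (22)]. For example, if only principal-series states are exchanged,

$$
-\frac34-\frac1{\pi^2-8\,\mathrm{Cat}}\;\le\;\frac{a_1}{a_0}\;\le\;3,\tag{3}
$$

where $\mathrm{Cat}$ is Catalan's constant and the left side is about $-1.14$. If arbitrary light states are allowed, the left side becomes $-3$.

Second, a seed comes from a unitary, causal propagator **if and only if** the $\beta_N$ are bounded and two explicit matrices built from them are positive semidefinite [see (26)]. The propagator is then unique. These conditions therefore imply every other consequence of the spectral representation, including the tower of [1] and the islands of [6].

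Sec. II defines the correlator and Sec. III its EFT expansion. Sec. IV derives the bounds and proves that they are complete. Sec. V returns to the self-energy coefficients of [1], and Sec. VI gives examples. The Appendix derives the contour representation that we start from.

Throughout, the background is a fixed de Sitter spacetime with $H=1$, in the Bunch–Davies state. Correlators are computed in $d=3$ spatial dimensions, while Sec. V holds for any $d$. We label masses by $\lambda=\mu^2=m^2-d^2/4$, so the principal series is $\lambda\ge0$ and the scalar complementary series in $d=3$ is $-9/4<\lambda<0$.

## II. In-in propagators and correlators

The Källén–Lehmann representation writes all four in-in propagators of a scalar $\phi$ as the same positive superposition of free propagators [4]. We encode it in the function

$$
G(s)=G_\infty+\int_{[\lambda_*,\infty)}\frac{d\omega(\lambda)}{\lambda+s},\qquad d\omega\ge0,\quad G_\infty\ge0,\quad \int\frac{d\omega}{1+|\lambda|}<\infty .\tag{4}
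$$

We call a nonzero $G$ of this form *admissible*. This is our only assumption about the UV. Conversely, any such $\omega$ is realised by a generalised free field.

The parameter $\lambda_*\in(-9/4,0]$ is a floor on the spectrum, and $\lambda_*=0$ excludes light states. The constant $G_\infty$ is the contact term left by infinitely heavy states. We write $s=z^2=-\nu^2$, with $z=-i\nu$ and $\mathrm{Re}\,z>0$. In the notation of [1], $1/G=\mu_\phi^2-\nu^2-\Sigma(\nu)$. At $s=(J+\frac32)^2$, $G$ is the $J$th partial wave on the sphere.

Now couple $\phi$ to a conformally coupled field $\sigma$ through $\sigma^2\phi$. Let $k_{ab}=k_a+k_b$, $k_s=|\mathbf k_1+\mathbf k_2|$, $x=k_{12}/k_s$ and $y=k_{34}/k_s$. A free field with in-in propagators $\Pi_{ab}$ contributes to $\langle\sigma^4\rangle$ through the seed

$$
F_\lambda(x,y)=-\frac{k_s}2\sum_{a,b=\pm}ab\int_{-\infty}^0\frac{d\tau\,d\tau'}{\tau^2\tau'^2}\,e^{iak_{12}\tau+ibk_{34}\tau'}\,\Pi_{ab}(k_s;\tau,\tau').\tag{5}
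$$

At second order in this coupling, and to all orders in the other interactions of $\phi$, the seed is $F=G_\infty/(x+y)+\int d\omega\,F_\lambda$. It can be written

$$
F(x,y)=\int_{\mathrm{Re}\,z=c}\frac{dz}{2\pi i}\,W(z)\,P_{z-\frac12}(x)P_{z-\frac12}(y)\,G(z^2),\qquad W(z)=\frac{\pi^2z}{1+\sin\pi z},\tag{6}
$$

where $P$ is the Legendre function and $\sqrt{-\lambda_*}<c<\frac32$. This is a form of the spectral representation of [1, 8], with the contour displaced to accommodate light fields (see the Appendix). For $G=1$, moving the contour to the imaginary axis gives Mehler's formula [9, Eq. 14.20.14],

$$
\frac1{x+y}=\int_0^\infty d\nu\,\frac{\pi\nu\sinh\pi\nu}{\cosh^2\pi\nu}\,P_{i\nu-\frac12}(x)P_{i\nu-\frac12}(y).\tag{7}
$$

The spectral and contour integrals can be interchanged, because $W$ decays like $|z|e^{-\pi|\mathrm{Im}\,z|}$ and

$$
\frac1{|\lambda+z^2|}\le\mathrm{const}\times\frac{1+|z|^2}{1+|\lambda|}\qquad(\mathrm{Re}\,z\ge c,\ \lambda\ge\lambda_*).\tag{8}
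$$

The bispectrum uses $y=1$, so from now on $F(x)=F(x,1)$. The operator $\hat s=-\partial_x(x^2-1)\partial_x-\frac14$ acts on $P_{z-1/2}(x)$ as multiplication by $-z^2$. Hence

$$
(\lambda-\hat s)F_\lambda=\frac1{x+1}.\tag{9}
$$

## III. In-in EFTs

The usual EFT inverts (9) in powers of $\hat s/\lambda$. We keep the same contact diagrams $\hat s^n(x+1)^{-1}$ but sum them in a different basis.

For $\mathrm{Re}\,x>0$, Laplace's integral expresses $P_{z-1/2}(x)$ as an average of $\xi^{z-1/2}$ over points with $|\arg\xi|<\pi/2$. It therefore grows no faster than $e^{\pi|\mathrm{Im}\,z|/2}$ along the contour, and (6) is analytic in this half-plane. The half-plane is the disc $|\eta|<1$, so (1) converges at every physical $x$. In particular, it reproduces the collider oscillations. Convergent series for the free exchange are also given in [10]; what matters here is the interpretation of each term.

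The basis functions $e_n=\eta^n/(x+1)$ obey

$$
\hat s\,e_n=(n+1)^2e_{n+1}+\left(2n^2+2n+\tfrac34\right)e_n+n^2e_{n-1}.\tag{10}
$$

Thus $e_n$ is a polynomial of degree $n$ in $\hat s$ acting on $e_0$, which makes it a local contact diagram. Its coefficient also has the expected power counting. Iterating (9) gives

$$
F_\lambda=\sum_{k\le n}\lambda^{-k-1}\hat s^ke_0+\lambda^{-n-1}\hat s^{n+1}F_\lambda .
$$

The last term is $O(\lambda^{-n-2})$ by (6) and (8), so $a_n=\lambda^{-n-1}+O(\lambda^{-n-2})$ at fixed $n$.

To define the combinations that we will bound, list the poles of $W$ in the right half-plane with multiplicity:

$$
z_0,z_1,z_2,\ldots=\tfrac32,\tfrac32,\tfrac72,\tfrac72,\tfrac{11}2,\tfrac{11}2,\ldots,\qquad Q_N(s)=\prod_{k<N}(z_k^2-s).\tag{11}
$$

We apply the corresponding differential operator at the folded point $x=1$, and normalise by the contact diagram:

$$
b_N=Q_N(-\hat s)F\big|_{x=1},\qquad C_N=Q_N(-\hat s)e_0\big|_{x=1},\qquad \beta_N=\frac{b_N}{C_N}.\tag{12}
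$$

By (10), $\beta_N$ is a linear combination of $a_0,\dots,a_N$ in which $a_N$ has a nonzero coefficient. The first three are (2).

The $C_N$ follow from the de Branges–Wilson integral [9, Eq. 5.13.5]. For $\alpha_i>0$,

$$
\frac1{2\pi}\int_0^\infty dt\,\left|\frac{\prod_{i=1}^4\Gamma(\alpha_i+it)}{\Gamma(2it)}\right|^2=\frac{\prod_{i<j}\Gamma(\alpha_i+\alpha_j)}{\Gamma(\alpha_1+\alpha_2+\alpha_3+\alpha_4)} .
$$

With $t=\nu/2$, the weight in (7) is proportional to this integrand at $\alpha=(\frac14,\frac14,\frac34,\frac34)$. Each factor $z_k^2+\nu^2$ supplies a factor of 4 and raises $\alpha_3$ or $\alpha_4$, alternately, by one. Setting $p_N=N+\frac32$, we find

$$
C_0=\tfrac12,\qquad \kappa_N\equiv\frac{C_{N+1}}{C_N}=\left(z_N+\tfrac12\right)^2\frac{p_N}{p_N+\frac12},\tag{13}
$$

so $C_N=\frac12,\frac32,5,70,\ldots$. For even $N$, $z_N=p_N$ and $\kappa_N-z_N^2=p_N/2$. For odd $N$, $z_N=p_N-1$ and $\kappa_N-z_N^2=p_N/2-1/(2p_N+1)$. In both cases

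$$
\tfrac12z_N\le\kappa_N-z_N^2\le\tfrac12p_N .\tag{14}
$$

## IV. In-in positivity bounds

### A. A positive series

Let $v_N(\lambda)$ denote $\beta_N$ for a free field, $G=1/(\lambda+s)$. A general admissible propagator gives $\beta_N=G_\infty+\int d\omega\,v_N$. Applying $Q_N(-\hat s)$ to (9) yields

$$
(\lambda+z_N^2)\,v_N=1+\kappa_Nv_{N+1}.\tag{15}
$$

Any solution of (9) that is regular at $x=1$ obeys this recursion. The key observation is that the in-in correlator selects the solution with no remainder at $N\to\infty$.

To show this, introduce

$$
E(z)=\prod_{k\ge0}\left(1-\frac{z^2}{z_k^2}\right)=\frac{\Gamma(\frac34)^4}{\Gamma(\frac34+\frac z2)^2\,\Gamma(\frac34-\frac z2)^2}.\tag{16}
$$

The reflection formula gives $W=\frac z2\Gamma(\frac14+\frac z2)^2\Gamma(\frac34-\frac z2)^2$. Therefore

$$
W(z)E(z)=\frac z2\,\Gamma(\tfrac34)^4\,\frac{\Gamma(\frac14+\frac z2)^2}{\Gamma(\frac34+\frac z2)^2}\tag{17}
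$$

is analytic and bounded for $\mathrm{Re}\,z\ge0$. Since $P_{z-1/2}(1)=1$, (6) gives

$$
\frac{C_Nv_N}{Q_N(0)}=\int_{\mathrm{Re}\,z=c}\frac{dz}{2\pi i}\,\frac{W(z)E(z)}{\lambda+z^2}\prod_{k\ge N}\left(1-\frac{z^2}{z_k^2}\right)^{-1}.
$$

On the contour $|1-z^2/z_k^2|\ge1-c^2/z_k^2$. The last product is thus bounded by $1/E(c)$, and it tends to 1 as $N\to\infty$. By dominated convergence we may drop it in the limit. The remaining integral vanishes on closing the contour to the right. As $Q_N(s)/Q_N(0)\to E(\sqrt s)$, we conclude that

$$
\lim_{N\to\infty}\frac{C_Nv_N(\lambda)}{Q_N(s)}=0\qquad\text{for all } s\notin\{z_k^2\}.\tag{18}
$$

Iterating (15) and using (18) at $s=-\lambda$ now gives

$$
v_N(\lambda)=\sum_{M\ge N}\frac{C_M/C_N}{(\lambda+z_N^2)\cdots(\lambda+z_M^2)}.\tag{19}
$$

Every term is positive for $\lambda>-9/4$. Hence $\beta_N>0$ for every admissible propagator.

The same iteration gives a comparison principle for positive sequences $w_N$:

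- If $(\lambda+z_N^2)w_N\ge1+\kappa_Nw_{N+1}$ for all $N\ge N_0$, then $v_N\le w_N$ for $N\ge N_0$.
- If the reverse inequality holds for all $N$, and $\liminf_M C_Mw_M/Q_M(-\lambda)=0$, then $v_N\ge w_N$.

### B. Two-sided bounds

For $\lambda\le0$, (14) and (15) give $\kappa_Nv_{N+1}<z_N^2v_N<\kappa_Nv_N$. So $v_N$ decreases with $N$ in this range.

**Lower bounds.** Put $v_N^*=v_N(\lambda_*)$, $t=\lambda-\lambda_*\ge0$ and $w_N=v_N^*/(1+tv_N^*)$. Since $v_N^*$ is decreasing,

$$
(\lambda+z_N^2)w_N-1=\frac{\kappa_Nv^*_{N+1}}{1+tv_N^*}\le\kappa_Nw_{N+1}.
$$

The remainder condition follows from (18), because $w_M\le v_M^*$ and $Q_M(-\lambda)\ge Q_M(-\lambda_*)$. Therefore

$$
\frac1{v_N(\lambda)}\le\lambda-\lambda_*+\frac1{v_N(\lambda_*)}.\tag{20}
$$

By (15), $\kappa_Nv_{N+1}/v_N=\lambda+z_N^2-1/v_N$. Equation (20) says that this ratio is smallest at $\lambda=\lambda_*$.

**Upper bounds.** We show that $v_M\le2v_N$ for $M>N$. Only $\lambda>0$ remains to be treated, and for this range we claim

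$$
\frac1{\lambda+\frac{2N+3}4}\le v_N\quad(N\ge0),\qquad v_N\le\frac2{\lambda+\frac{2N-1}4}\quad(N\ge1).\tag{21}
$$

For the first inequality, try $w_N=2/p_N$ at $\lambda=0$. By (14), the condition $z_N^2w_N\le1+\kappa_Nw_{N+1}$ follows from $2z_N^2/p_N\le p_N+1+z_N$, which holds because $z_N\le p_N$. The remainder is at most $2p_MC_M/Q_{M+1}(0)$. This has lower limit zero, since $\sum_MC_M/Q_{M+1}(0)$ converges by (19). Hence $v_N(0)\ge2/p_N$, and (20) with $\lambda_*=0$ gives the first inequality.

For the second, try $w_N=1/Y_N$ with $Y_N=\lambda/2+(p_N-2)/4$, which is positive for $N\ge1$. Using $\kappa_N\le z_N^2+p_N/2$ and $z_N\ge p_N-1$,

$$
4\left[(\lambda+z_N^2)Y_{N+1}-Y_N(\kappa_N+Y_{N+1})\right]\ge\left(\lambda-\tfrac{N+1}2\right)^2+\tfrac7{16}>0 .
$$

This is the inequality required by the comparison principle.

For $M\ge N+2$, (21) immediately gives $v_M\le2v_N$. For $M=N+1$, (15) and (21) give

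$$
\frac{v_{N+1}}{v_N}=\frac{\lambda+z_N^2}{\kappa_N+1/v_{N+1}}\le\frac{\lambda+z_N^2}{\kappa_N+\lambda/2}\le2 .
$$

Both the lower and upper bounds are linear in the $v_N$, so they survive integration against $d\omega$. The contact term, for which $\beta_N=1$, obeys them too. We have proved that every admissible propagator satisfies

$$
\boxed{\;0<\frac{v_M(\lambda_*)}{v_N(\lambda_*)}\le\frac{\beta_M}{\beta_N}\le2\qquad\text{for all }M>N\ge0.\;}\tag{22}
$$

A free field with $\lambda=\lambda_*$ saturates all of the lower bounds at once, so none can be improved.

### C. Recovering the propagator

For any bounded sequence $\beta$, define

$$
S[\beta](s)=\sum_{N\ge0}\frac{C_N\beta_N}{Q_{N+1}(s)},\qquad U(s)=\frac{S[\beta](s)}{S[1](s)}.\tag{23}
$$

Because $\sum_NC_N/Q_{N+1}(0)<\infty$, the series converges absolutely and locally uniformly away from the points $s_j=(2j+\frac32)^2$. At those points it has at most double poles.

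The poles of $S[1]$ are exactly double, since all contributions to their leading coefficients are positive: the negative factors in $Q_{N+1}$ come in pairs. Thus $U$ is regular at each $s_j$. The numbers

$$
u_j=U(s_j),\qquad u_j'=U'(s_j)\tag{24}
$$

are linear series in the $\beta_N$, with absolutely summable coefficients that do not depend on the theory.

For a free field, write $\lambda+s=(\lambda+z_N^2)-(z_N^2-s)$ and use (15):

$$
(\lambda+s)\,S[v](s)=\sum_{N\ge0}\left[\frac{C_N}{Q_{N+1}}+\frac{C_{N+1}v_{N+1}}{Q_{N+1}}-\frac{C_Nv_N}{Q_N}\right]=S[1](s)-F_\lambda(1).
$$

The sum telescopes by (18). Now divide by $\lambda+s$ and integrate against $d\omega$, which is allowed because $v_N\le2v_0$. Including the contact term,

$$
U(s)=G(s)-\frac1{S[1](s)}\int\frac{F_\lambda(1)\,d\omega(\lambda)}{\lambda+s}.
$$

The last term has a double zero at each $s_j$. Hence

$$
G(s_j)=u_j,\qquad G'(s_j)=u_j' .\tag{25}
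$$

The EFT coefficients of the correlator therefore give the exact propagator at every even harmonic of the sphere.

They also determine it everywhere else. Suppose two admissible propagators have the same seed. By (8), their difference divided by $z^2$ is bounded and analytic for $\mathrm{Re}\,z\ge c$, and it vanishes at $z=2j+\frac32$. The reciprocals of these zeros have a divergent sum, so Blaschke's theorem forces the difference to vanish.

### D. Completeness

Form the Pick matrices

$$
A_{ij}=-\frac{u_i-u_j}{s_i-s_j},\qquad B_{ij}=\frac{(s_i+\lambda_*)u_i-(s_j+\lambda_*)u_j}{s_i-s_j},
$$

with diagonal entries $A_{jj}=-u_j'$ and $B_{jj}=u_j+(s_j+\lambda_*)u_j'$. We now prove the following statement. *A nonzero real-analytic function $F$ on $[1,\infty)$ is the seed of an admissible propagator if and only if*

$$
\boxed{\;\sup_N|\beta_N|<\infty,\qquad A\succeq0,\qquad B\succeq0,\;}\tag{26}
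$$

*where positivity refers to every finite principal submatrix.*

**Necessity.** Boundedness follows from (22). By (4) and (25),

$$
A_{ij}=\int\frac{d\omega}{(\lambda+s_i)(\lambda+s_j)},\qquad B_{ij}=G_\infty+\int\frac{(\lambda-\lambda_*)\,d\omega}{(\lambda+s_i)(\lambda+s_j)},
$$

and both are positive semidefinite.

**Sufficiency.** We first construct a propagator that matches (24), by the classical argument for Stieltjes interpolation [11]. On the compact interval $[\lambda_*,\infty]$, define a linear functional by

$$
L\left[\frac{\lambda+s_0}{\lambda+s_j}\right]=u_j,\qquad L\left[\frac{\lambda+s_0}{(\lambda+s_j)^2}\right]=-u_j' .
$$

Its domain contains the constant function. Every element of the domain has the form $(\lambda+s_0)q(\lambda)/\prod_{j<n}(\lambda+s_j)^2$ for some $n$, with $\deg q\le2n-1$.

If the element is nonnegative, then $q$ is a sum of terms $r^2$ and $(\lambda-\lambda_*)r^2$, with $r$ a real polynomial of degree at most $n-1$. Expand $r/\prod_{j<n}(\lambda+s_j)=\sum_j\xi_j/(\lambda+s_j)$. The two kinds of term then contribute $\xi^TA\xi$ and $\xi^TB\xi$ to $L$, so $L$ is positive.

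By the Hahn–Banach and Riesz theorems, $L$ is integration against a finite positive measure $dm$. The function $\tilde G(s)=\int dm\,(\lambda+s_0)/(\lambda+s)$ has the form (4), with $G_\infty=m(\{\infty\})$. Its values and derivatives at the $s_j$ are $u_j$ and $u_j'$.

It remains to show that the seed of $\tilde G$ is $F$. Let $\tilde\beta_N$ be its coefficients and set $D=S[\beta-\tilde\beta]$. By (25), $D/S[1]$ has a double zero at every $s_j$, so $D$ is entire.

On the circle $|s|=R^2$ with $R=2j+\frac12$,

$$
\frac{|Q_{N+1}(s)|}{Q_{N+1}(0)}\ge\prod_{k\le N}\left|1-\frac{R^2}{z_k^2}\right|\ge\min\{1,E(R)\}.
$$

The second step holds because the factors are at least 1 while $z_k^2\le R^2/2$, and are less than 1 afterwards. From (16),

$$
E(R)=\frac{\Gamma(\frac34)^4\,\Gamma(j+\frac12)^2}{\pi^2\,(j!)^2}\sim\frac{\mathrm{const}}{R}.
$$

Thus $D=O(|s|^{1/2})$ on these circles, and Cauchy's estimate makes $D$ constant. Since $D\to0$ as $s\to-\infty$, it vanishes.

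If $N$ were the first index with $\beta_N\ne\tilde\beta_N$, then $Q_{N+1}(s)D(s)$ would tend to $C_N(\beta_N-\tilde\beta_N)\neq0$ as $s\to-\infty$. So all the coefficients agree. The two seeds have the same Taylor series at $x=1$ and are therefore equal. This proves (26).

**Finite order.** The matrix conditions can be truncated rigorously. Any of the quadratic forms $\xi^TA\xi$ or $\xi^TB\xi$ equals $\sum_kh_k\beta_k$, where the $h_k$ are fixed by $\xi$ and $\lambda_*$ and are absolutely summable. Bounding the tail with (22) gives

$$
\sum_{k\le N}h_k\beta_k+2\beta_N\sum_{k>N}\max(h_k,0)\ge0\qquad\text{for every }N.\tag{27}
$$

Conversely, $0\le\beta_M\le2\beta_N$ and (27) imply (26) on taking $N\to\infty$.

In summary, the inequalities (22) and (27), with $\beta_0>0$, form a complete set of positivity bounds. Every analytic seed without an admissible propagator violates a linear inequality among finitely many of its EFT coefficients.

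## V. Self-energy bounds

We now compare with the basis of [1], taking $\lambda_*=0$ and any $d$. There the self-energy is expanded as

$$
\Sigma(\nu)=\sum_{n\ge0}\left(c_n+i\pi\nu\gamma_n'\right)\nu^{2n},\qquad \rho(\nu)=\mathrm{Im}\,\Sigma(\nu).
$$

For $\Lambda$ below the radius of convergence, define

$$
g_n=\Lambda^{2n}(c_n+\delta_{n1})-\sum_{j\ge0}\frac{2\Lambda^{2j+1}\gamma_j'}{2j+1-2n},\qquad n\ge1 .\tag{28}
$$

The main result of [1] is that $g_2,g_3,\ldots$ are moments of a positive measure on $[0,1]$.

### A. The complete conditions

*A nonzero $K=\mu_\phi^2-\nu^2-\Sigma$ is the inverse of an admissible propagator if and only if*

$$
\mu_\phi^2\ge c_0,\qquad \rho\ge0\ \text{ on }[0,\Lambda],\qquad g_n=\int_{[0,1]}t^{n-1}dm(t)\quad(n\ge1),\tag{29}
$$

*for some finite positive measure $dm$.*

We use the following fact [12, Theorems 6.2 and 7.3]. The function $1/K$ has the form (4) with $\lambda_*=0$ exactly when

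$$
K(s)=K(0)+Zs+\int_{(0,\infty)}\frac{s\,d\alpha(\lambda)}{\lambda+s},\tag{30}
$$

with $K(0)$, $Z$ and $d\alpha$ nonnegative and $\int d\alpha/(1+\lambda)<\infty$. Equivalently, $K$ is nonnegative for $s>0$ and continues analytically to the upper half-plane with $\mathrm{Im}\,K\ge0$. A dispersion relation for the inverse propagator is also the starting point of [7], and related flat-space bounds appear in [13].

Taking the discontinuity shows that $d\alpha=\rho(\sqrt\lambda)\,d\lambda/(\pi\lambda)$ for $\lambda<\Lambda^2$. This part of the integral can be done term by term, using

$$
\int_0^\Lambda\frac{2s\,\mu^{2j}d\mu}{\mu^2+s}=(-1)^j\pi z^{2j+1}-\sum_{n\ge1}(-s)^n\frac{2\Lambda^{2j+1-2n}}{2j+1-2n},\qquad|s|<\Lambda^2 .
$$

Subtracting it from $K$ removes all odd powers of $z$ and leaves

$$
\mu_\phi^2-c_0-\sum_{n\ge1}g_n(-s/\Lambda^2)^n .
$$

Comparison with the rest of (30) gives (29), with $t=\Lambda^2/\lambda$ and $dm=\Lambda^2Z\,\delta_0+t\,d\alpha$. Conversely, any $dm$ defines $Z$ and $d\alpha$ through the same formula, and reversing the steps gives (30).

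Extending the tower to $n=1$ supplies upper bounds on the interactions in terms of the kinetic term, a direction left open in [1]. The simplest are

$$
g_2\le g_1,\qquad g_2^2\le g_1g_3 .
$$

These are strictly stronger than the bounds of [1], which remain satisfied when all $g_{n\ge2}$ are multiplied by an arbitrarily large constant.

### B. No bounds at finite order

The infinite sums in (28) cannot be avoided in this basis. *Fix $\Lambda$, $\mu_\phi^2-c_0\ge0$ and $\gamma_0'>0$. Then any finite list of the remaining $c_n$ and $\gamma_n'$ is realised by an admissible propagator whose self-energy series has radius of convergence greater than $\Lambda$.*

To see this, choose $\ell>\Lambda$ and an order $M$. For $2\le k\le M$, choose a real polynomial $r_k$ such that

$$
\varphi_k(z)=\int_0^1e^{-zt}r_k(t)\,dt=z^k+O(z^{M+1}).
$$

This is possible because the Hilbert matrix is invertible. Each $\varphi_k$ is entire and is bounded for $\mathrm{Re}\,z\ge0$. Integration by parts at large $t$ and a Taylor expansion at small $t$ give $|\mathrm{Im}\,\varphi_k(it)|\le\mathrm{const}\times t/(1+t^2)$ for $t>0$. Now set

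$$
K=\mu_\phi^2-c_0+z^2+h(z),\qquad h(z)=\frac{\pi\gamma_0'\ell z}{\ell+z}+\sum_{k=2}^Mq_k\,\epsilon^k\varphi_k(z/\epsilon).
$$

The real constants $q_k$ fix the coefficients of $z^2,\dots,z^M$ at will, independently of $\epsilon$.

At $z=it$, the first term of $h$ has imaginary part $\pi\gamma_0't/(1+t^2/\ell^2)$. The imaginary part of the sum is at most $O(\epsilon)$ times this, uniformly in $t$. So $\mathrm{Im}\,h(it)\ge0$ for small $\epsilon$.

Since $h$ is bounded, and real on the real axis, the maximum principle gives $\mathrm{Im}\,h\ge0$ throughout the first quadrant. Thus $\mathrm{Im}\,K\ge0$ in the upper half $s$-plane. It follows that $K$ increases along $s>0$ from $K(0)\ge0$, and so has the form (30).

A finite-order bound in the basis of [1] therefore requires an extra hypothesis about the omitted terms. The bounds (22) and (27) require none.

## VI. Explicit UV completions

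### A. A free field

At $\lambda=0$, the limit $\zeta\to0$ of (A1) gives

$$
a_0=\pi^2-2\pi\int_0^\infty\frac{\sinh\pi\nu}{\nu\cosh^2\pi\nu}\,d\nu=\pi^2-8\,\mathrm{Cat}.
$$

Equation (15) gives $a_1/a_0=\lambda-\frac34-1/a_0$ for any free field. Together with (22), this produces (3).

At large mass, $\beta_1/\beta_0=1+1/(3\lambda)+\dots$, so the upper constant in (22) cannot be lowered to 1.

For conformal mass, $\lambda=-\frac14$, the seed is known in closed form [2]: $F=\pi^2/6+\frac12\mathrm{Li}_2(-\eta)$. It has $a_0=\pi^2/3$ and $a_1/a_0=-1-3/\pi^2\approx-1.30$. This lies within the general range $(-3,3]$ but violates (3). The first two coefficients are thus enough to reveal that a light state has been exchanged.

### B. Tree-level mixing

Mix $\phi$ linearly with two free fields of masses $\mu_a>\Lambda$, using couplings $f_a$, and take $\mu_\phi^2>c_0$. Then $\gamma_n'=0$ and

$$
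g_n=\sum_a\frac{f_a^2}{\mu_a^2}\,t_a^n\quad(n\ge2),\qquad t_a=\frac{\Lambda^2}{\mu_a^2}.
$$

The ratios $X=g_3/g_2$ and $Y=g_4/g_2$ are the first two moments of an arbitrary two-point distribution in $(0,1)$. They fill the region $X^2<Y<X<1$ in every dimension. The examples in [1] left part of this region empty, and it was suggested there that fixing $d=3$ might shrink it. Without further assumptions, it does not.

### C. An invisible sector

Our last example shows why the contact term in (4) must be restricted. Consider

$$
G_0(z^2)=-\frac{\Gamma(\frac34+\frac z2)^2}{\Gamma(\frac14+\frac z2)^2}.
$$

The reflection formula gives $\mathrm{Im}\,G_0=|G_0|\tanh\pi\nu>0$ at $z=-i\nu$ with $\nu>0$. Since $G_0=O(|z|)$, it has a once-subtracted spectral representation with positive measure $d\omega_0=\mathrm{Im}\,G_0\,d\lambda/\pi$.

However, $WG_0=-\frac z2\Gamma(\frac34+\frac z2)^2\Gamma(\frac34-\frac z2)^2$ is odd and is analytic for $|\mathrm{Re}\,z|<\frac32$, while $P_{z-1/2}$ is even in $z$. The integral (6) therefore vanishes identically:

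$$
\frac{G_0(0)}{x+y}+\int_0^\infty d\omega_0(\lambda)\left[F_\lambda(x,y)-\frac1{\lambda(x+y)}\right]=0 .
$$

Let $\mathcal L$ be any finite real combination of values and derivatives of the seed at physical points, chosen to annihilate the contact diagram. Then $\int d\omega_0\,\mathcal L[F_\lambda]=0$. So $\mathcal L[F_\lambda]$ either changes sign along the principal series or vanishes throughout it. Every nontrivial linear bound of this kind must involve the leading contact term, as (22) does.

## VII. Discussion

We have characterised the scalar-exchange seeds that are compatible with a positive spectral representation. The characterisation uses only the coefficients of a convergent contact expansion, and it recovers the propagator from them. We close with its scope and some open problems.

**Phenomenology.** Expansion (1) converges locally uniformly, so weight-shifting operators can be applied term by term. The $a_n$ are then amplitudes of bispectrum templates built from local vertices. As in [1], our statements concern a single exchange channel, and we have not studied how well the $a_n$ can be measured after summing over channels. Sec. VI C shows that an independent contact interaction of arbitrary sign must be determined separately.

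**Sharper constants.** The lower bounds in (22) are optimal and the full set of conditions is complete. We do not claim that the upper constant 2 is optimal. Its best value for given $M$ and $N$ is $\sup_\lambda v_M/v_N$, which is determined by (19).

**Heavy spectra.** The bounds (22) allow spectral weight at the Hubble scale, which is why they permit a negative $a_1$. If the spectrum has a true gap $\lambda_*>0$, criterion (26) and its proof apply unchanged. Other hypotheses, such as the single light pole of [7], can be tested on the unique propagator of Sec. IV C.

**Spin and higher points.** We have not treated spinning exchange. Admissibility is also a condition on the two-point function alone. Requiring a local stress tensor, or consistency of higher-point functions of $\phi$, could remove some of the seeds allowed here.

## Appendix: The exchange integral

We verify (6) for $G=1/(\lambda+s)$. The general case follows from (7) and (8).

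**Differential equation.** The integral (5) is symmetric in $x$ and $y$, is regular at $x=1$, and obeys $(\lambda-\hat s)F_\lambda=1/(x+y)$ [3]. The right side of (6) has the same three properties, by (7). Write $\lambda=-\zeta^2$ with $0<\zeta<\frac12$. The difference between the two expressions is then a constant multiple of $P_{\zeta-1/2}(x)P_{\zeta-1/2}(y)$.

**Normalisation.** Moving the contour in (6) to the imaginary axis picks up the pole at $z=\zeta$ and gives

$$
\frac{\pi^2P_{\zeta-\frac12}(x)P_{\zeta-\frac12}(y)}{2(1+\sin\pi\zeta)}-\int_0^\infty d\nu\,\frac{\pi\nu\sinh\pi\nu}{\cosh^2\pi\nu}\,\frac{P_{i\nu-\frac12}(x)P_{i\nu-\frac12}(y)}{\nu^2+\zeta^2}.\tag{A1}
$$

Take $x=y\to\infty$. The integral is $O(x^{-1}\log^2x)$, because $|P_{i\nu-1/2}|\le P_{-1/2}$. In the first term we use $P_{\zeta-1/2}(x)\sim\Gamma(\zeta)(2x)^{\zeta-1/2}/[\sqrt\pi\,\Gamma(\zeta+\frac12)]$. The leading behaviour of (A1) is therefore

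$$
\frac{4^\zeta}{4\pi}\,\Gamma(\zeta)^2\,\Gamma(\tfrac12-\zeta)^2\,(1-\sin\pi\zeta)\,(xy)^{\zeta-\frac12}.\tag{A2}
$$

In (5), the same limit is $k_s\to0$. All four propagators then have the leading behaviour

$$
\Pi_{ab}\sim\frac{\Gamma(\zeta)^2}{4\pi}(\tau\tau')^{3/2}\left(\frac4{k_s^2\tau\tau'}\right)^\zeta .
$$

The time integrals factorise, and each vertex contributes

$$
2\int_0^\infty dt\,t^{-\frac12-\zeta}\sin kt=2\,\Gamma(\tfrac12-\zeta)\sin\left(\tfrac\pi4-\tfrac{\pi\zeta}2\right)k^{\zeta-\frac12}.
$$

The product reproduces (A2), so the constant multiple is zero.

**Other masses.** After the sum over branches, (5) converges at late times and is analytic in $\lambda$ for $|\mathrm{Re}\,\zeta|<\frac32$. The same is true of (6) with $|\mathrm{Re}\,\zeta|<c<\frac32$. The identity thus extends to every real $\lambda>-9/4$.
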